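\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathrm{C}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\BP}{\mathrm{BPP}}
\newcommand{\B}{\{0,1\}}
\newcommand{\wt}{\mathrm{wt}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\title{On the computational power of random strings:\\ nonadaptive and linear-query reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be the halting problem and let $R_U$ be the set of strings that a universal decompressor $U$ cannot compress. Milovanov found a $U$ for plain complexity with $H\in\PP^{R_U}$. We construct a $U$ for which $H$ is polynomial-time \emph{truth-table} reducible to $R_U$. For the same $U$, an adaptive polynomial-time algorithm decides $H$ with only $O(n)$ queries. Both results hold for plain and for prefix complexity. We also prove that, for every $U$, adaptive reductions need $\Omega(n/\log n)$ queries and nonadaptive ones need $\Omega(n^2/\log^2 n)$.
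\end{abstract}

\section{Introduction}

The Kolmogorov complexity $\C_U(w)$ of a string $w$ is the length of a shortest input from which the decompressor $U$ produces $w$. Universal decompressors give plain complexity, and universal prefix-free decompressors give prefix complexity. We use one notation for both; see Section~\ref{sec_def} for definitions and \cite{LiVit,suv} for background. Put
\[
R_U:=\{w : \C_U(w)\ge |w|\},\qquad
H:=\{x : \text{program $x$ halts on the empty input}\}.
\]
Replacing one universal decompressor by another of the same kind changes complexities by only $O(1)$. It can nevertheless change considerably what an efficient algorithm learns from the oracle $R_U$.

Some lower bounds hold for all $U$. For example, $\PP^{R_U}$ contains PSPACE~\cite{abkmr} and even $\mathrm{EXP}^{\mathrm{NP}}$~\cite{sh}. For prefix complexity, the languages that lie in $\PP^{R_U}$ for all $U$ belong to EXPSPACE~\cite{afg,crelm}.

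For the halting problem the following is known. In the plain case, Kummer~\cite{kum} proved that $H$ is truth-table reducible to every $R_U$, with no uniform bound on the time. Allender, Buhrman and Kouck\'y~\cite{abk} found a $U$ for which a disjunctive truth-table reduction runs in doubly exponential time. In the prefix case, even truth-table reducibility without a time bound depends on $U$; see~\cite{mp,crelm}.

The closest work is due to Milovanov, who studied a question of Allender~\cite{ea} about polynomial-time reductions. For plain complexity he constructed one universal $U$ with $H\in\PP^{R_U}$~\cite{m25} and, later, another with $H\notin\PP^{R_U}$~\cite{m26}. The algorithm in~\cite{m25} is randomized and asks a large polynomial number of queries. It is derandomized through the equality $\BP^{R_U}=\PP^{R_U}$~\cite{abkmr}, which uses the oracle adaptively.

\medskip
\noindent{\bf Questions.} Can a polynomial-time reduction from $H$ to $R_U$ be both deterministic and nonadaptive? How many queries does a reduction need? Does a polynomial-time reduction exist for prefix complexity?
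\medskip

We know of no earlier answer to these questions. We prove the following.

\begin{theorem}\label{main}
Let $V$ be a universal decompressor, plain or prefix-free. There is a universal decompressor $U$ of the same kind, with $U(0^{201}d)=V(d)$ for all $d$, such that:
\begin{enumerate}
\item[(a)] $H\le^{p}_{tt}R_U$, that is, $H$ is decided by a deterministic polynomial-time algorithm that computes all its queries to $R_U$ before seeing any answer;
\item[(b)] $H$ is decided by a deterministic polynomial-time algorithm that, on inputs of length $n$, asks $O(n)$ adaptive queries to $R_U$, each of length $O(n)$.
\end{enumerate}
The two algorithms do not depend on $V$.
\end{theorem}

In the plain case, each part implies the main theorem of~\cite{m25}. The statement cannot hold for all $U$, by~\cite{m26} in the plain case and by~\cite{mp} in the prefix case. The reduction in (a) also cannot be made monotone, since decidable sets with a polynomial-time monotone truth-table reduction to the $\C$-random strings lie in $\PP/\mathrm{poly}$~\cite{abk}.

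The next theorem shows that the number of queries in (b) is optimal up to a logarithmic factor, and that no single algorithm satisfies both (a) and (b).

\begin{theorem}\label{lower}
Let $U$ be any universal decompressor, plain or prefix-free. Suppose that a deterministic machine with a computable time bound decides $H$ with oracle $R_U$. Then its worst-case number of queries on inputs of length at most $n$ is $\Omega(n/\log n)$. If the machine is nonadaptive, this number is $\Omega(n^2/\log^2 n)$.
\end{theorem}

Here is the idea behind Theorem~\ref{main}. Regard the oracle as a memory in which a string can be \emph{marked} (made non-random) but never unmarked. We may mark a quarter of the strings of each length. An opponent, the decompressor $V$, may mark a much smaller constant fraction. It would be simplest to reserve a string for each program $x$ and mark it when $x$ halts. But if $x$ is very compressible, the opponent marks every long string that can be computed from $x$. So the information about $x$ has to move to shorter strings, where different programs compete for space.

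For (a), we divide the memory into blocks of polynomial size. When $x$ halts, we write an error-correcting encoding of $x$ itself into a block. If the opponent damages the block seriously, we erase it by marking all of it, and write $x$ somewhere else. An erasure costs us only a constant multiple of what the opponent has spent. Thus the memory never contains a false record. An explicit disperser gives each $x$ a polynomial list of blocks, of various lengths, in which there is always room. The algorithm reads the whole list and looks for $x$.

For (b), a record is a single bit stored at a hash value of $x$. The algorithm walks up and down the possible lengths of the hash value and counts the records it meets. Its $O(n)$ hash functions come from one string of length $O(n)$, which it finds with $O(n)$ further queries.

Several ideas come from earlier work. Recording halting at hash values of suitable length is the idea of~\cite{m25}. Greedy on-line matching through a sequence of dispersers comes from the work on short lists of short programs~\cite{mrs,bmvz,teu,zim}. Expanders were used to find random strings in~\cite{bfnv}, and our walk resembles the noisy search of~\cite{frpu}. The lower bounds follow the general method of~\cite{mp,abk}: compress the queries, then diagonalize. The main new ingredients are the erasable self-identifying records in (a) and the analysis of the walk in (b).

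Section~\ref{sec_def} fixes notation and Section~\ref{sec_prep} collects tools. We define $U$ in Section~\ref{sec_un}, give the algorithms in Section~\ref{sec_alg} and verify them in Section~\ref{sec_cor}. Theorem~\ref{lower} is proved in Section~\ref{sec_low}.

\section{Definitions and some properties of Kolmogorov complexity}\label{sec_def}

Strings are binary, juxtaposition denotes concatenation, and logarithms are to base $2$. A \emph{decompressor} is a partial computable function $U$ from strings to strings, and $\C_U(w):=\min\{|d|:U(d)=w\}$. It is \emph{prefix-free} if no string in its domain is a proper prefix of another.

In the \emph{plain case}, $U$ is \emph{universal} if $\C_U\le \C_{U'}+O(1)$ for every decompressor $U'$. In the \emph{prefix case}, both $U$ and $U'$ are required to be prefix-free. A prefix-free $U$ satisfies Kraft's inequality $\sum_w2^{-\C_U(w)}\le1$. We also need the following converse (see~\cite{LiVit,suv}).

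\begin{fact}[Kraft--Chaitin]\label{kc}
Let $(l_i,w_i)$ be a computably enumerated sequence of pairs with $\sum_i2^{-l_i}\le1$. There is a prefix-free decompressor whose domain consists of strings $d_i$ with $|d_i|=l_i$ and which maps $d_i$ to $w_i$.
\end{fact}

For a set of strings $X$ put
\[
\mu_m(X):=\frac{|X\cap\B^m|}{2^m},\qquad
\wt(X):=\sum_m\mu_m(X)=\sum_{w\in X}2^{-|w|}.
\]
To treat the two cases together, we define the norm of a nonnegative sequence $(\alpha_m)$ to be $\sup_m\alpha_m$ in the plain case and $\sum_m\alpha_m$ in the prefix case. We write $\|X\|$ for the norm of $(\mu_m(X))$. Both norms are monotone, satisfy the triangle inequality, are at most $\sum_m\alpha_m$, and do not increase when terms are moved to distinct new positions or dropped.

The proof of Theorem~\ref{main} uses only that $H$ is enumerable. For Theorem~\ref{lower} we assume a usual programming language: from a program $P$ and a string $x$ one can compute a program $P[x]$, of length $O(|P|+|x|)$, that runs $P$ on $x$.

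\section{Preliminary lemmas}\label{sec_prep}

Throughout, $c:=201$ and $\theta:=2^{-65}$. The first lemma reduces the construction of $U$ to the enumeration of a small set.

\begin{lemma}\label{mark}
Let $V$ be universal and $A:=\{w:\C_V(w)+c<|w|\}$. Then $A$ is enumerable and $\|A\|\le2^{-c}$. For every enumerable $B$ with $\|B\|\le 1/4$ there is a universal $U$ of the same kind as $V$ such that $U(0^cd)=V(d)$ for all $d$ and the complement of $R_U$ is $A\cup B$.
\end{lemma}
\begin{proof}
Enumerability is clear. In the plain case, fewer than $2^{m-c}$ descriptions are shorter than $m-c$. In the prefix case, $\wt(A)\le2^{-c}\sum_w2^{-\C_V(w)}\le 2^{-c}$. This proves the bound on $\|A\|$.

There is a decompressor $V'$, of the same kind as $V$, that has range $B$ and gives each $w\in B$ a description of length $|w|-2$. In the plain case, give the $i$th enumerated element of $B\cap\B^m$ the $i$th string of length $m-2$. In the prefix case, use Fact~\ref{kc}. Put $U(0^cd):=V(d)$ and $U(1d):=V'(d)$, and leave $U$ undefined elsewhere. Then $U$ is universal, and $\C_U(w)<|w|$ exactly when $w\in A\cup B$.
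\end{proof}

In the rest of this section $N=2^\ell\ge256$. The next two lemmas serve part (a). The first is the concatenation of the Reed--Solomon and Hadamard codes.

\begin{lemma}\label{code}
Let $\Pi:=\B^{2\ell+4}$. There are sets $E(y)\subseteq\Pi$ for $y\in\B^N$, computable in time polynomial in $N$, such that $E(0^N)=\emptyset$, $|E(y)|\le|\Pi|/2$, and $|E(y)\mathbin\triangle E(y')|\ge3|\Pi|/8$ whenever $y\ne y'$.
\end{lemma}
\begin{proof}
Identify $\B^{\ell+2}$ additively with the field of $4N$ elements, which can be constructed by exhaustive search. Put $\varphi_y(e):=\sum_{j=1}^Ny_je^{j-1}$. Let $E(y)$ consist of the strings $ef$, with $e,f\in\B^{\ell+2}$, for which the inner product of $\varphi_y(e)$ and $f$ is odd. The first two properties are immediate. If $y\ne y'$, then $\varphi_y(e)\ne\varphi_{y'}(e)$ for at least $3/4$ of all $e$. For each such $e$, the two inner products have different parities for half of all $f$.
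\end{proof}

We use the disperser of Ta-Shma, Umans and Zuckerman~\cite{tuz}, in the form quoted in~\cite{zim}.

\begin{fact}\label{tuz}
For all $k'\le N$ there is a map $D:\B^N\times\B^{d}\to\B^m$, with $d=O(\log N)$ and $m\ge k'-O(\log N)$, such that $D(Y\times\B^d)$ contains at least half of $\B^m$ whenever $|Y|\ge2^{k'}$. The map is computable in time polynomial in $N$, uniformly in $N$ and $k'$.
\end{fact}

\begin{lemma}\label{disp}
There is an integer $\gamma\ge 0$ with the following property. Given $y\in\B^N$ and $0\le k\le N$, one can compute in time polynomial in $N$ a nonempty list $\Gamma_k(y)\subseteq\B^k$, so that the lists of any $2^kN^\gamma$ distinct strings $y$ cover at least half of $\B^k$.
\end{lemma}
\begin{proof}
Put $k':=k+\gamma\ell$, where $\gamma$ is large enough to give $m\ge k$ in Fact~\ref{tuz}. Let $\Gamma_k(y)$ consist of the $k$-bit prefixes of the values $D(y,\cdot)$. If $k'>N$, the requirement is vacuous and we take $\{0^k\}$.
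\end{proof}

The remaining tools serve part (b). For $s\in\B^{4N}$ and $k\le2N$ define $h_{s,k}:\B^N\to\B^k$ by
\[
h_{s,k}(y)_j:=\sum_{t=1}^N s_{j+t}\,y_t \bmod 2,\qquad j=1,\dots,k.
\]
For $y\ne y'$ and uniformly random $s$ we have
\begin{equation}\label{univ}
\Pr[h_{s,k}(y)=h_{s,k}(y')]=2^{-k}.
\end{equation}
Indeed, let $t$ be the last position where $y$ and $y'$ differ. The $j$th bit of $h_{s,k}(y)\oplus h_{s,k}(y')$ involves $s_{j+t}$, and the earlier bits do not. The next lemma is a form of the leftover hash lemma~\cite{ill}.

\begin{lemma}\label{hash}
Let $Z\subseteq\B^{4N}\times\B^k$ have density $\beta\le\theta^2/2$. At most $2\beta\theta^{-2}2^k$ strings $y\in\B^N$ satisfy $\Pr_s[(s,h_{s,k}(y))\in Z]\ge\theta$.
\end{lemma}
\begin{proof}
Suppose the set $Y$ of these strings is nonempty. Let $p$ be the distribution of $(s,h_{s,k}(y))$ for independent uniform $s$ and $y\in Y$. By~\eqref{univ}, $\sum_zp(z)^2\le2^{-4N}(1/|Y|+2^{-k})$. The Cauchy--Schwarz inequality gives
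\[
\theta^2\le p(Z)^2\le|Z|\sum_zp(z)^2\le\beta\,(2^k/|Y|+1).
\]
Hence $\theta^2/2\le\beta2^k/|Y|$.
\end{proof}

\begin{fact}\label{exp}
There are a constant $a$ and $2^a$-regular undirected multigraphs $G_m$ on $\B^m$, for $m\ge1$, whose normalized adjacency operators have norm at most $\theta$ on functions with mean zero. The neighbours of a vertex can be listed in time polynomial in $m$.
\end{fact}

One can take a fixed power of the Margulis--Gabber--Galil graphs (see~\cite{hlw}). For odd $m$, first take the tensor product with the complete two-vertex graph with loops; for even $m$, first double the edges. We need two standard properties of these graphs. The first goes back to~\cite{aks}.

\begin{lemma}\label{walk}
\begin{enumerate}
\item[(i)] Let $s_1,s_2,\dots$ be a random walk on $G_m$ with uniform $s_1$. Let $I$ be a finite nonempty set of times, and let $Z_t\subseteq\B^m$ have density at most $\theta$ for $t\in I$. Then $\Pr[s_t\in Z_t\text{ for all }t\in I]\le(2\theta)^{|I|}$.
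\item[(ii)] If the set $Z'$ of neighbours of $Z\subseteq\B^m$ has density at most $1/2$, then $|Z|\le|Z'|/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use the inner product $\langle f,g\rangle=\mathbb E[fg]$, and let $W$ be the normalized adjacency operator. For $j\ge1$, the operator $W^j$ is the averaging operator plus an operator of norm at most $\theta$.

(i) Let $Q_t$ be multiplication by the indicator of $Z_t$. Then $\|Q_tW^jQ_{t'}\|\le\theta+\theta$ for $j\ge1$, and $\|Q_t\mathbf 1\|\le\sqrt\theta$. If $I=\{t_1<\dots<t_r\}$, the probability equals
\[
\langle\mathbf 1,\,Q_{t_r}W^{t_r-t_{r-1}}Q_{t_{r-1}}\cdots W^{t_2-t_1}Q_{t_1}\mathbf 1\rangle\le\theta(2\theta)^{r-1}.
\]

(ii) Let $\zeta,\zeta'$ be the densities of $Z,Z'$. Then $\zeta=\langle\mathbf 1_{Z'},W\mathbf 1_Z\rangle\le\zeta\zeta'+\theta\sqrt{\zeta\zeta'}$. Since $\zeta'\le1/2$, this gives $\zeta\le4\theta^2\zeta'$.
\end{proof}

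\section{Definition of the universal decompressor $U$}\label{sec_un}

Fix $V$, let $A$ be as in Lemma~\ref{mark}, and put $\alpha_m:=\mu_m(A)\le2^{-c}$. We enumerate three sets $B_1,B_2,B_3$. Their strings have lengths that are even, $1\bmod4$ and $3\bmod4$, respectively.

For $|x|<N$ put $x^{(N)}:=x10^{N-|x|-1}$, and let $H_N:=\{x^{(N)}:x\in H,\ |x|<N\}$. The map $x\mapsto x^{(N)}$ is injective and never takes the value $0^N$.

\subsection{Blocks and the set $B_1$}\label{sec_b1}

Fix an odd integer $b\ge\gamma+7$. We run the following process, in parallel, for each $N=2^\ell$ with $\ell\in\{8,16,32,\dots\}$. Put
\[
J:=\frac N{2\ell},\qquad g:=(b-2)\ell-4,\qquad k_j:=2j\ell,\qquad m_j:=(2j+b)\ell\quad(0\le j\le J).
\]
Then $J$ is an integer, $k_J=N$, and $2^g\ge N^{\gamma+4}$. Each $m_j$ is an odd multiple of the power of two $\ell$. So different pairs $(N,j)$ give different even lengths.

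Write a string of length $m_j$ as $uz\pi$, where $|u|=k_j$, $|z|=g$ and $\pi\in\Pi$. The strings with the same $u$ and $z$ form a \emph{block} of level $j$. The $2^g$ blocks with the same $u$ form the \emph{bucket} $u$. The \emph{blocks of} $y\in\B^N$ at level $j$ are the blocks in the buckets $u\in\Gamma_{k_j}(y)$.

We enumerate $A$ and $H_N$ and give blocks to the elements of $H_N$, according to these rules.
\begin{enumerate}
\item A block becomes \emph{spoiled} when more than $1/8$ of its strings have appeared in $A$. We then put all its strings into $B_1$. A block is \emph{free} if it is not spoiled and has never been given to anyone.
\item A string $y$ makes a \emph{request} when it appears in $H_N$, and again whenever the block it holds becomes spoiled.
\item On a request by $y$, we examine the levels $J,J-1,\dots,0$ in this order and give $y$ the first free block of $y$ that we find. If this is the block $(u,z)$, we put into $B_1$ the strings $uz\pi$ with $\pi\in E(y)$.
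\end{enumerate}
For each $N$ there are only finitely many requests and spoilings, so the blocks reach a final state.

\begin{lemma}\label{b1}
Every request is served, and $\|B_1\|\le8\cdot2^{-c}+2^{-7}$.
\end{lemma}
\begin{proof}
Fix $N$. Let $Y_j$ be the set of strings $y$ some request of which reaches level $j$. We show by downward induction that $|Y_j|\le2^{k_j}N^{\gamma+2}$. This holds for $j=J$ because $k_J=N$.

Assume it for $j$, and consider level $j$ in the final state. The fraction of spoiled blocks is at most $8\alpha_{m_j}$. Every other non-free block is held by an element of $Y_j$, and no string holds two unspoiled blocks. Hence the fraction of non-free blocks is at most
\begin{equation}\label{nonfree}
8\alpha_{m_j}+\frac{|Y_j|}{2^{k_j+g}}\le8\alpha_{m_j}+N^{-2}<\frac12 .
\end{equation}
Call a bucket \emph{full} if it has no free block. A full bucket stays full, and by~\eqref{nonfree} fewer than half of the buckets are ever full.

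If a request by $y$ passes level $j$ without being served, all buckets in $\Gamma_{k_j}(y)$ are full. For $j>0$, Lemma~\ref{disp} therefore gives $|Y_{j-1}|<2^{k_j}N^\gamma=2^{k_{j-1}}N^{\gamma+2}$. This completes the induction. At level $0$ there is only one bucket, and it is never full. So every request is served.

All strings of $B_1$ lie in non-free blocks, so $\mu_{m_j}(B_1)\le8\alpha_{m_j}+N^{-2}$. Finally, $\sum_N(J+1)N^{-2}\le\sum_N1/N\le2^{-7}$.
\end{proof}

\subsection{Slots and the set $B_2$}\label{sec_b2}

Now let $N\ge256$ range over all powers of two. The \emph{levels} are now the numbers $k\in\{0,4,8,\dots,2N\}$. A \emph{slot} of level $k$ is a pair $(s,v)$ with $|s|=4N$ and $|v|=k$. It owns the two strings $sv0$ and $sv1$. Their length $4N+k+1$ lies in $[4N+1,6N+1]$, so different pairs $(N,k)$ use different lengths. The \emph{slots of} $y\in\B^N$ at level $k$ are the slots $(s,h_{s,k}(y))$ for $s\in\B^{4N}$.

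\begin{enumerate}
\item A slot is \emph{spoiled} if one of its two strings lies in $A$.
\item A string $y$ is \emph{$k$-heavy} if at least a $\theta$ fraction of its slots at level $k$ are spoiled. By convention, every $y$ is $(2N+4)$-heavy.
\item A string $y$ is a \emph{writer} at level $k$ if $y\in H_N$ and $y$ is $(k+4)$-heavy.
\item An unspoiled slot of level $k$ is \emph{written} if it is a slot of some writer at level $k$. Otherwise it is \emph{blank}.
\end{enumerate}
Let $B_2$ consist of both strings of every spoiled slot, together with $sv1$ for every written slot $(s,v)$. Being spoiled and being a writer are enumerable properties, so $B_2$ is enumerable.

\begin{lemma}\label{b2}
No string is $0$-heavy. If $y\notin H_N$, then at every level at most a $\theta$ fraction of the slots of $y$ are written. Moreover, $\|B_2\|\le2\theta$.
\end{lemma}
\begin{proof}
The density of spoiled slots at level $k$ is at most $2\alpha_{4N+k+1}\le\theta^2/2$. By Lemma~\ref{hash}, the number of $k$-heavy strings is at most $4\theta^{-2}\alpha_{4N+k+1}2^k$. For $k=0$ this is less than $1$.

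It follows that there are at most $\omega_k2^k$ writers at level $k$, where
\[
\omega_k:=64\,\theta^{-2}\alpha_{4N+k+5}\quad(k<2N),\qquad\omega_{2N}:=2^{-N}.
\]
We have $\omega_k\le\theta$, because $64\,\theta^{-2}2^{-c}=\theta$. A string $y\notin H_N$ differs from every writer. So the second claim follows from~\eqref{univ} by the union bound.

Finally, $\mu_{4N+k+1}(B_2)\le2\alpha_{4N+k+1}+\omega_k$. Hence
$\|B_2\|\le2\cdot2^{-c}+\theta+\sum_N2^{-N}\le2\theta$.
\end{proof}

\subsection{Misleading strings and the set $B_3$}\label{sec_b3}

Put $L_N:=4N+16aN+3$. A string $r$ of length $L_N$ specifies a walk $s_1,\dots,s_{16N}$ on $G_{4N}$. Its first $4N$ bits are $s_1$, each following group of $a$ bits chooses an edge, and the leftover bits are ignored. For $y\in\B^N$ consider the following procedure.

\medskip
\noindent{\bf Test$(y,r)$.} Start at level $k=2N$. For $t=1,\dots,16N$:
\begin{itemize}
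\item read the state (spoiled, written or blank) of the slot $(s_t,h_{s_t,k}(y))$;
\item if it is spoiled, replace $k$ by $\max(k-4,0)$; otherwise replace $k$ by $\min(k+4,2N)$.
\end{itemize}
Accept if at least $4N$ of the steps read a written slot.
\medskip

Enumerate $H_N$ and the strings of $A$ with lengths in $[4N+1,6N+1]$. A \emph{snapshot} is the pair $(H',A')$ of sets enumerated up to some moment. For each $N$ there are at most $1+2^N+2^{6N+2}\le2^{7N}$ snapshots, and the last one consists of the complete sets.

Applying the definitions of Section~\ref{sec_b2} to $H'$ and $A'$ assigns a state to every slot. The first two claims of Lemma~\ref{b2} hold in every snapshot, with $H'$ in place of $H_N$, because $A'\subseteq A$.

Call $r\in\B^{L_N}$ \emph{misleading} if, for some snapshot and some $y\in\B^N$, Test$(y,r)$ run on that snapshot gives the wrong answer to the question whether $y\in H'$. The set of misleading strings is enumerable.

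\begin{lemma}\label{mis}
At most a $2^{-N}$ fraction of the strings of length $L_N$ are misleading.
\end{lemma}
\begin{proof}
Fix a snapshot and $y$. Call a step made at level $k$ \emph{unlucky} if
\begin{itemize}
\item $y\notin H'$ and the step reads a written slot, or
\item $y\in H'$, $y$ is not $k$-heavy, and the step reads a spoiled slot.
\end{itemize}
For each $k$, the values of $s_t$ that make a step at level $k$ unlucky form a set $Z^{(k)}$ of density at most $\theta$. This follows from Lemma~\ref{b2} in the first case and from the definition of heaviness in the second.

{\bf First claim:} if fewer than $N$ steps are unlucky, the test is correct.

For $y\notin H'$ this is immediate. Let $y\in H'$, and let $f$ be the number of steps that read an unspoiled slot. A step that reads a spoiled slot either moves down or is made at level $0$. Steps of the latter kind are unlucky, since $y$ is not $0$-heavy. The walk moves up at most $f$ times, and it moves down at most $N/2$ times more often than it moves up. Hence $16N-f\le N+f+N/2$, which gives $f\ge7N$.

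Suppose a step at level $k$ reads a blank slot. Then $y$ is not a writer at level $k$, so it is not $(k+4)$-heavy. In particular $k<2N$, and the step moves from $k$ to $k+4$. The walk starts at the top, so its moves between these two levels alternate, beginning with a move down. Match our step with the preceding move from $k+4$ to $k$. That move read a spoiled slot at level $k+4$ and was therefore unlucky. The matching is injective, so fewer than $N$ steps read a blank slot. At least $6N$ steps read a written slot, and the test accepts.

{\bf Second claim:} for uniformly random $r$, the probability of at least $N$ unlucky steps is at most $2^{-32N}$.

There are at most $2^{16N}$ possible sequences of levels $k_1,\dots,k_{16N}$, and at most $2^{16N}$ sets $I$ of $N$ steps. For a fixed sequence and a fixed $I$, Lemma~\ref{walk}(i) bounds the probability that $s_t\in Z^{(k_t)}$ for all $t\in I$ by $(2\theta)^N=2^{-64N}$. The union bound proves the claim.

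There are at most $2^{8N}$ choices of the snapshot and $y$. So the fraction of misleading strings is at most $2^{-24N}$.
\end{proof}

It remains to let the algorithm find a string that is not misleading. Call the strings of length $3\bmod4$ \emph{nodes}. The \emph{children} of a node $w$ are the strings $w'z$, where $w'$ is a neighbour of $w$ in $G_{|w|}$ and $|z|=4$. A node has at most $2^{a+4}$ children.

Let $X_0$ consist of the nodes in $A$ and of all misleading strings (which are nodes). Let $X_{t+1}$ consist of $X_0$ and the nodes all of whose children lie in $X_t$. These sets increase with $t$, and $B_3:=\bigcup_tX_t$ is enumerable.

\begin{lemma}\label{b3}
We have $\|B_3\|\le2^{-199}$ and $000\notin B_3$. Every node outside $B_3$ has a child outside $B_3$.
\end{lemma}
\begin{proof}
The last statement holds because a node has finitely many children.

By Lemma~\ref{mis}, $\|X_0\|\le2^{-c}+\sum_N2^{-N}\le2^{-200}$. Put
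\[
\rho_m:=\sum_{j\ge0}2^{-j}\mu_{m+4j}(X_0).
\]
The sequence $(\rho_m)$ has norm at most $2^{-199}$. We show by induction on $t$ that $\mu_m(X_t)\le\rho_m$ for all $m$. The case $t=0$ is clear.

Let $Z$ be the set of nodes of length $m$ all of whose children lie in $X_t$, and let $Z'$ be its set of neighbours. All $4$-bit extensions of strings in $Z'$ lie in $X_t$, so $\mu_m(Z')\le\rho_{m+4}\le1/2$. Lemma~\ref{walk}(ii) gives $\mu_m(Z)\le\rho_{m+4}/2$. Hence
\[
\mu_m(X_{t+1})\le\mu_m(X_0)+\rho_{m+4}/2=\rho_m .
\]
Therefore $\mu_m(B_3)\le\rho_m$ for all $m$. In particular $\mu_3(B_3)<1/8$, so $B_3$ contains no string of length $3$.
\end{proof}

By Lemmas~\ref{b1}, \ref{b2} and~\ref{b3}, the enumerable set $B:=B_1\cup B_2\cup B_3$ satisfies $\|B\|<1/4$. {\bf We define $U$} to be the decompressor that Lemma~\ref{mark} provides for this $B$.

\section{Algorithms}\label{sec_alg}

Let $x$ be the input program and $n:=|x|$.

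\medskip
\noindent{\bf Algorithm 1 (nonadaptive).}
\begin{enumerate}
\item Take the least $N>n$ of the form $2^\ell$ with $\ell\in\{8,16,32,\dots\}$, and put $y:=x^{(N)}$.
\item Query every string in every block of $y$, at all levels $0,\dots,J$.
\item For each such block $(u,z)$ form its \emph{pattern} $\{\pi\in\Pi:uz\pi\notin R_U\}$. Answer ``$x$ halts'' if and only if some pattern differs from $E(y)$ in at most $|\Pi|/8$ elements.
\end{enumerate}

\noindent{\bf Algorithm 2 (linearly many queries).}
\begin{enumerate}
\item Take the least power of two $N\ge256$ with $N>n$, and put $y:=x^{(N)}$.
\item Put $r:=000$. While $|r|<L_N$, query the children of $r$ and replace $r$ by the first child that lies in $R_U$. (Reject if there is none.)
\item Run Test$(y,r)$. Read a slot $(s,v)$ as spoiled if $sv0\notin R_U$, as written if $sv0\in R_U$ and $sv1\notin R_U$, and as blank otherwise. Answer ``$x$ halts'' if and only if the test accepts.
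\end{enumerate}

\section{Correctness}\label{sec_cor}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{mark}, $U$ is universal, $U(0^{201}d)=V(d)$, and the complement of $R_U$ is $A\cup B$. Neither algorithm refers to $V$.

\medskip
{\bf Part (a).} In Algorithm~1 we have $N\le\max(256,n^2)$. There are at most $N$ levels, each list of buckets is computable in polynomial time, and a bucket contains $2^g|\Pi|=N^b$ strings. So the algorithm runs in polynomial time. Its queries depend only on $x$.

A string of even length is non-random exactly when it lies in $A\cup B_1$. Measure the distance between two subsets of $\Pi$ by the size of their symmetric difference divided by $|\Pi|$. In the final state, each block is of one of three types.
\begin{itemize}
\item It is spoiled. Then its pattern is $\Pi$, which is at distance at least $1/2$ from $E(y)$.
\item It is free. Then its pattern is within $1/8$ of $\emptyset=E(0^N)$.
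\item It is unspoiled and held by some $y'\in H_N$. Then its pattern is within $1/8$ of $E(y')$.
\end{itemize}

{\bf If $x$ halts,} then $y\in H_N$. By Lemma~\ref{b1}, in the final state $y$ holds one of its blocks, and this block is unspoiled. Its pattern is within $1/8$ of $E(y)$, so the algorithm accepts.

{\bf If $x$ does not halt,} then $y\notin H_N\cup\{0^N\}$. By Lemma~\ref{code}, every pattern of the second or third type is at distance at least $3/8-1/8=1/4$ from $E(y)$. So the algorithm rejects.

\medskip
{\bf Part (b).} In Algorithm~2 we have $N\le\max(256,2n)$. Step~2 asks at most $2^{a+4}L_N/4$ queries, and step~3 asks at most $32N$. Both numbers are $O(n)$. All queries have length $O(n)$, and the time is polynomial.

Since $B_3$ contains all nodes of $A$, a node lies in $R_U$ exactly when it lies outside $B_3$. By Lemma~\ref{b3}, step~2 never gets stuck and ends with a string $r\notin B_3$ of length $L_N$. This $r$ is not misleading.

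For a slot $(s,v)$, the string $sv0$ lies in $A\cup B_2$ exactly when the slot is spoiled. If the slot is not spoiled, $sv1$ lies in $A\cup B_2$ exactly when the slot is written. Thus step~3 reads the states of the last snapshot correctly. In that snapshot $H'=H_N$. Since $r$ is not misleading, the test accepts if and only if $y\in H_N$, that is, if and only if $x$ halts.
\end{proof}

\section{Lower bounds}\label{sec_low}

In this section $U$ is an arbitrary universal decompressor of either kind.

\begin{lemma}\label{kill}
Let $(T_n)_{n\ge2}$ be a computable sequence of finite sets of strings with $\wt(T_n)\le n^{-3}$. Then $T_n\cap R_U=\emptyset$ for all large $n$.
\end{lemma}
\begin{proof}
Apply Fact~\ref{kc} to the pairs $(|w|-\lfloor\log n\rfloor,w)$ with $w\in T_n$. Their total weight is at most $\sum_{n\ge2}n^{-2}<1$. Hence $\C_U(w)\le|w|-\log n+O(1)$ for $w\in T_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
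Let $M$ be the machine. We equip it with a clock, so that it halts whatever answers it receives. In each part of the proof we build a program $P$ and sets $T_n$ as in Lemma~\ref{kill}. By the recursion theorem, $P$ may use its own text, and so may simulate $M$ on the inputs $P[x]$.

The program treats each length $n=|x|$ separately. Wherever its behaviour is not specified, it diverges and we take $T_n=\emptyset$; this includes the finitely many $n$ for which the estimates below fail. We show that, for all large $n$, $M$ asks more than $q$ queries on some $P[x]$ with $|x|=n$, where $q$ is specified below. This suffices because $|P[x]|=O(n)$.

\medskip
{\bf Adaptive machines.} Let $q:=\lfloor n/(15\log n)\rfloor$. On the inputs $P[x]$ with $|x|=n$, modify $M$ so that it always asks exactly $q$ queries: add dummy queries, or reject instead of asking one too many. It is enough to show that the modified machine errs on one of these inputs.

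Encode the answer ``not random'' by $0$. For an answer sequence $\sigma$ of length less than $q$, let $w_\sigma(x)$ be the next query on input $P[x]$. The set $Q$ of all these queries has at most $2^{2n}$ elements, so $\wt(Q)\le2n+1$.

We build a tree of answer sequences $\sigma$, of depth $q$, with sets $S_\sigma\subseteq\B^n$. The set at the root is $\B^n$. Suppose depth $i<q$ has been built. Call a vertex $\sigma$ at this depth \emph{concentrated} if some string $w$ equals $w_\sigma(x)$ for at least an $n^{-14}$ fraction of $x\in S_\sigma$. Otherwise call it \emph{spread}.

Put $p:=n^{-6}$. We claim that there is a set $T^{(i)}\subseteq Q$ with two properties:
\begin{itemize}
\item $\wt(T^{(i)})\le2p(2n+1)$;
\item for each spread $\sigma$ at depth $i$, at least a $p/2$ fraction of $x\in S_\sigma$ satisfy $w_\sigma(x)\in T^{(i)}$.
\end{itemize}
Include each element of $Q$ independently with probability $p$. By Markov's inequality, the first property fails with probability at most $1/2$. For a spread $\sigma$, the fraction in the second property is a weighted sum of independent indicators with mean $p$. The squares of the weights sum to at most $n^{-14}$. By Hoeffding's inequality, the fraction is below $p/2$ with probability at most $\exp(-p^2n^{14}/2)=\exp(-n^2/2)$. There are at most $2^n$ vertices, so a suitable $T^{(i)}$ exists. We find one by exhaustive search.

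A concentrated vertex gets two children, with
$S_{\sigma0}=S_{\sigma1}:=\{x\in S_\sigma:w_\sigma(x)=w\}$ for the first suitable $w$. A spread vertex gets one child, with
$S_{\sigma0}:=\{x\in S_\sigma:w_\sigma(x)\in T^{(i)}\}$. Put $T_n:=\bigcup_{i<q}T^{(i)}$. Its weight is at most $2qp(2n+1)\le n^{-3}$.

There are at most $2^q$ leaves, and each satisfies $|S_\sigma|\ge2^nn^{-14q}\ge2^q$. So we can choose distinct strings $x_\sigma\in S_\sigma$ for the leaves. Let $P$ halt on $x_\sigma$ if and only if the modified machine, given the answers $\sigma$, rejects $P[x_\sigma]$.

For large $n$, Lemma~\ref{kill} gives $T_n\cap R_U=\emptyset$. Descend from the root. At a concentrated vertex follow the true answer for $w$, and at a spread vertex follow the only child. At the leaf $\sigma$ reached in this way, the oracle $R_U$ gives exactly the answers $\sigma$ for every $x\in S_\sigma$. Hence the machine errs on $P[x_\sigma]$.

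\medskip
{\bf Nonadaptive machines.} Let $q:=\lfloor n^2/(1000\log^2n)\rfloor$. Suppose that $M$ asks at most $q$ queries on every $P[x]$ with $|x|=n$. The program $P$ can check this, and it acts on length $n$ only if this holds.

Put $\Delta:=\lceil6\log n\rceil$ and $K:=\lfloor n/(4\Delta)\rfloor$. Consider the $K$ disjoint intervals of lengths $[L,L+\Delta)$ with $L=\lceil n/4\rceil+j\Delta$ and $0\le j<K$. All of them have $L\le n/2$. By averaging and Markov's inequality, we can fix an interval in which at least half of the strings $x$ have at most $d:=2q/K$ queries. For large $n$ we have $(\Delta+1)d\le n/3$.

For each $m$ in this interval, independently choose a uniformly random set of $2^{m-\Delta}$ strings of length $m$. Let $T'$ be the union of these sets. Since $2^{m-\Delta}\ge2d$, any given set of at most $d$ strings with lengths in the interval is contained in $T'$ with probability at least $2^{-(\Delta+1)d}\ge2^{-n/3}$. So for some choice of $T'$, at least $2^{n-1-n/3}\ge2^L$ strings $x$ have all their queries from the interval in $T'$.

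By exhaustive search, fix such a $T'$ and $2^L$ such strings $x_0,\dots,x_{2^L-1}$. Let $T_n$ consist of $T'$ and of all queries of length at least $L+\Delta$ asked on the inputs $P[x_j]$. Then
\[
\wt(T_n)\le\Delta2^{-\Delta}+2^Lq\,2^{-L-\Delta}\le n^{-3}.
\]

On input $x_j$, the program $P$ enumerates the non-random strings of length less than $L$ until $j$ of them have appeared. It then simulates $M$ on $P[x_j]$. It answers ``not random'' for these $j$ strings and for all queries of length at least $L$, and ``random'' for all other queries. It halts if and only if $M$ rejects.

Let $j\le2^L-1$ be the total number of non-random strings of length less than $L$. For large $n$, Lemma~\ref{kill} shows that all answers in the simulation for $x_j$ are correct. Hence $M$ errs on $P[x_j]$, a contradiction.
\end{proof}

Two quantitative questions remain open. For adaptive reductions, our bounds differ by a factor of $\log n$. For nonadaptive polynomial-time reductions, we do not know whether the polynomial in Theorem~\ref{main}(a) can be brought close to $n^2$.

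\begin{thebibliography}{99}

\bibitem{aks} M.~Ajtai, J.~Koml\'os, E.~Szemer\'edi. Deterministic simulation in LOGSPACE. STOC 1987.

\bibitem{ea} E.~Allender. Guest column: Parting thoughts and parting shots. \emph{ACM SIGACT News} 54(1):63--81, 2023.

\bibitem{abk} E.~Allender, H.~Buhrman, M.~Kouck\'y. What can be efficiently reduced to the Kolmogorov-random strings? \emph{Annals of Pure and Applied Logic} 138:2--19, 2006.

\bibitem{abkmr} E.~Allender, H.~Buhrman, M.~Kouck\'y, D.~van Melkebeek, D.~Ronneburger. Power from random strings. \emph{SIAM Journal on Computing} 35:1467--1493, 2006.

\bibitem{afg} E.~Allender, L.~Friedman, W.~Gasarch. Limits on the computational power of random strings. \emph{Information and Computation} 222, 2013.

\bibitem{bmvz} B.~Bauwens, A.~Makhlin, N.~Vereshchagin, M.~Zimand. Short lists with short programs in short time. CCC 2013.

\bibitem{bfnv} H.~Buhrman, L.~Fortnow, I.~Newman, N.~Vereshchagin. Increasing Kolmogorov complexity. STACS 2005.

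\bibitem{crelm} M.~Cai, R.~Downey, R.~Epstein, S.~Lempp, J.~Miller. Random strings and truth-table degrees of Turing complete c.e.\ sets. \emph{Logical Methods in Computer Science} 10(3:15), 2014.

\bibitem{frpu} U.~Feige, P.~Raghavan, D.~Peleg, E.~Upfal. Computing with noisy information. \emph{SIAM Journal on Computing} 23(5), 1994.

\bibitem{sh} S.~Hirahara. Unexpected hardness results for Kolmogorov complexity under uniform reductions. STOC 2020.

\bibitem{hlw} S.~Hoory, N.~Linial, A.~Wigderson. Expander graphs and their applications. \emph{Bulletin of the AMS} 43, 2006.

\bibitem{ill} R.~Impagliazzo, L.~Levin, M.~Luby. Pseudo-random generation from one-way functions. STOC 1989.

\bibitem{kum} M.~Kummer. On the complexity of random strings. STACS 1996.

\bibitem{LiVit} M.~Li, P.~Vit\'anyi. \emph{An Introduction to Kolmogorov Complexity and Its Applications}. Springer, 3rd edition, 2008.

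\bibitem{m25} A.~Milovanov. On the computational power of $\C$-random strings. arXiv:2409.04448.

\bibitem{m26} A.~Milovanov. Limit on the computational power of $\C$-random strings. ECCC TR26-034 and arXiv:2605.16261, 2026.

\bibitem{mp} An.~Muchnik, S.~Positselsky. Kolmogorov entropy in the context of computability theory. \emph{Theoretical Computer Science} 271, 2002.

\bibitem{mrs} D.~Musatov, A.~Romashchenko, A.~Shen. Variations on Muchnik's conditional complexity theorem. \emph{Theory of Computing Systems} 49, 2011.

\bibitem{suv} A.~Shen, V.~Uspensky, N.~Vereshchagin. \emph{Kolmogorov Complexity and Algorithmic Randomness}. AMS, 2017.

\bibitem{tuz} A.~Ta-Shma, C.~Umans, D.~Zuckerman. Lossless condensers, unbalanced expanders, and extractors. \emph{Combinatorica} 27:213--240, 2007.

\bibitem{teu} J.~Teutsch. Short lists for shortest descriptions in short time. \emph{Computational Complexity} 23, 2014.

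\bibitem{zim} M.~Zimand. Short lists with short programs in short time -- a short proof. arXiv:1302.1109.

\end{thebibliography}

\end{document}
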